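\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\m}{{\rm m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Spanning tree generating functions and\\[1mm] hypergeometric equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guttmann and Rogers gave hypergeometric formulas for the spanning tree generating functions (STGFs) of the standard lattices in two and three dimensions, and of the hyper-body-centred cubic lattice. We prove the converse. A formula may combine, algebraically, any finite number of functions ${}_pF_q$ with arbitrary parameters and algebraic arguments. Among Bravais lattices of all dimensions with nearest-neighbour bonds, such a formula exists only for the chain and the square, triangular, simple cubic, body-centred cubic and face-centred cubic lattices. In dimension $d\ge4$, among all unweighted lattices whose bond vectors have only the origin as an interior lattice point of their convex hull, it exists only for the hyper-body-centred cubic lattice. In particular the five-term formula for the simple cubic lattice has no analogue in any higher dimension, as Glasser expected. Nor does it extend to unequal bond weights.
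\end{abstract}

\section{Introduction}

The spanning tree generating function (STGF) of a lattice is a Mahler measure, and in low dimensions it often reduces to hypergeometric functions. The hardest case treated by Guttmann and Rogers \cite{GR} is the simple cubic lattice, for which their main theorem gives a sum of five ${}_5F_4$ functions with different algebraic arguments. Nothing in the series expansion of the STGF suggests such a formula, so it is natural to ask which other lattices have one.

Here we replace their existence results by a necessary and sufficient condition. For short-range lattices of dimension at least four, we show that a hypergeometric formula exists only when the series expansion is itself hypergeometric (Theorem \ref{t1}), and that for unweighted lattices this singles out the hyper-body-centred cubic lattice (Theorem \ref{t2}). We then list all nearest-neighbour Bravais lattices, of any dimension, whose STGF is hypergeometric (Theorem \ref{t3}).

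Section 2 fixes the class of lattices and reviews earlier work. Sections 3 and 4 collect what we need about lattice Green functions and hypergeometric equations. In Section 5 we reduce an arbitrary hypergeometric formula to a single series. In Section 6 an inequality for Mahler measures identifies the lattice.

\section{Spanning trees on a lattice}

By a \emph{lattice} we mean the graph on $\Z^d$ defined by a finite generating set of non-zero \emph{bonds} $s$, closed under $s\mapsto-s$. The bonds carry weights $p_s=p_{-s}>0$, and the lattice is \emph{unweighted} if all $p_s=1$. Put
\[
S(x)=\sum_s p_sx^s,\qquad q=\sum_sp_s,\qquad M(w)=\av{\log(w-S)},
\]
where $\av{\cdot}$ is the average over the torus $|x_1|=\dots=|x_d|=1$. The STGF of \cite{GR} is $T(z)=M(q/z)$, and $T(1)$ is the growth rate of the number of spanning trees \cite{L05}.

Let $\Delta$ be the convex hull of the bonds. We call the lattice \emph{short-range} if the origin is the only point of $\Z^d$ in the interior of $\Delta$. This holds if the bonds are shortest vectors for some Euclidean metric, and also if they lie in $\{-1,0,1\}^d$. It holds for the hyper-body-centred cubic (hyper-bcc) lattice, whose bonds are $\pm v_1\pm\dots\pm v_d$ with the $v_i$ independent. For that lattice
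\begin{equation}\label{bcc}
S=\prod_{i=1}^d(x^{v_i}+x^{-v_i}),\qquad \av{S^{2j}}=\binom{2j}{j}^d .
\end{equation}

Let $\mu$ be the distribution of $S$ on the torus. Its support is an interval $I=[b,q]$, and $\av S=0$, $\av{S^2}=\sum p_s^2$. The lattice is bipartite exactly when $\mu$ is symmetric. We set
\[
(\varepsilon,a)=\begin{cases}(2,0)&\text{if the lattice is bipartite,}\\(1,b)&\text{otherwise,}\end{cases}
\qquad u=w^\varepsilon,\qquad X=\frac{S^\varepsilon-a}{q^\varepsilon-a}\in[0,1].
\]
Expanding the logarithm gives
\begin{equation}\label{series}
\varepsilon M(w)=\log(u-a)-\sum_{j\ge1}\frac{\av{X^j}}{j}\left(\frac{q^\varepsilon-a}{u-a}\right)^j .
\end{equation}

For the hyper-bcc lattice, which includes the chain and the square lattice, \eqref{series} is a hypergeometric series; see \cite{J01,GR}. For the triangular, simple cubic and face-centred cubic (fcc) lattices, the formulas in \cite{GR} have several terms and come from modular equations. They build on Rogers \cite{R09}, and the fcc case was also treated by Joyce \cite{J12}. Glasser \cite{Gl} suggested that for hypercubic lattices three dimensions is probably as far as one can go with hypergeometric functions defined by a single series. Differential equations for many higher-dimensional lattices have been computed \cite{G10,HKMZ}. However, a non-hypergeometric differential equation does not rule out a hypergeometric formula, as the simple cubic lattice shows.

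Non-hypergeometric $E$-functions were constructed by Fres\'an and Jossen \cite{FJ}. Fres\'an, Lam and Qin \cite{FLQ} constructed $G$-functions that are not polynomials in algebraic pullbacks of hypergeometric functions. We follow these authors in using differential Galois groups to isolate a single hypergeometric equation. The obstruction in \cite{FLQ} is a trace field, and ours is of a different kind.

\section{Lattice Green functions}

From now on the lattice is short-range and $d\ge3$. Put $G=M'=\av{(w-S)^{-1}}$, so that $wG(w)$ is the lattice Green function. The function $G$ is holomorphic and non-zero off $I$. The maximum of $S$ on the torus is attained only at $x=1$ and is non-degenerate. By the Morse lemma, near $w=q$ we therefore have
\begin{equation}\label{top}
G=g_1+(w-q)^{d/2-1}g_2\quad(d\text{ odd}),\qquad G=g_1+(w-q)^{d/2-1}g_2\log(w-q)\quad(d\text{ even}),
\end{equation}
with $g_1,g_2$ holomorphic and non-zero at $q$.

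Let $K$ be the algebraic closure of $\C(w)$. A \emph{cover} is a curve $C$ whose function field is a finite extension of $\C(w)$. We remove finitely many points from curves without comment.

\subsection{Periods}

Take a smooth projective toric variety whose fan refines the normal fan of $\Delta$. In each of its standard charts
\begin{equation}\label{chart}
S=y^{-\nu}f(y),\qquad \nu_1,\dots,\nu_d\ge1,
\end{equation}
where $f$ is a polynomial with non-negative coefficients and $f(0)>0$. Moreover $\gcd(\nu_i)=1$, because the vertices of $\Delta$ are primitive. Blow up the boundary until $S$ becomes a morphism $Y\to\mathbb P^1$, with $Y$ smooth and the boundary a normal crossing divisor. The form $\Omega=\bigwedge dx_i/x_i$ has at most simple poles on $Y$. Each polar divisor maps onto a toric stratum, on which $f$ does not vanish identically. So all poles of $\Omega$ lie over $w=\infty$.

It follows that $\omega=\Omega/dS$ is a holomorphic $(d-1)$-form on the general fibre. It is the only one up to scalars. Indeed, by adjunction on the toric variety, every such form is a combination of the forms $x^m\omega$ with $m$ an interior lattice point of $\Delta$. We call the span of $\omega$ the \emph{Hodge line}.

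The primitive cohomology of the fibres in degree $d-1$ is a polarized variation of Hodge structure. Let $\cV$ be its smallest flat subbundle containing $\omega$, and let $n$ be the rank of $\cV$. The periods of $\omega$ form the solution space $V$ of a Fuchsian operator $L$ of order $n$ over $\C(w)$. The flat sections of $\cV$ form the dual space $V^*$.

We use two general results. By Deligne \cite[Prop.~1.13]{De}, a polarizable complex variation on an algebraic curve is a direct sum of subvariations with irreducible local systems. An irreducible local system carries at most one such variation, up to a shift of the grading. The Hodge line must lie in one summand, and we obtain:
\begin{itemize}
\item[(G1)] $\cV$ is irreducible on every cover. An isomorphism between pullbacks of two such local systems preserves the Hodge line, and preserves the Hodge norm up to a constant factor.
\end{itemize}

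By Schmid \cite{Sc}, the monodromy at a puncture with local coordinate $\zeta$ is quasi-unipotent, and the norms of flat sections are bounded in sectors by a power of $|\log\zeta|$. A non-zero meromorphic section of the Hodge line has squared norm of exact order $|\zeta|^\beta|\log|\zeta||^k$ for some $\beta$ and some $k\ge0$. The logarithm $N$ of the unipotent part of the monodromy has type $(-1,-1)$ on the limit mixed Hodge structure. Hence $N^d=0$, the rank of $N^{d-1}$ is at most one, and the limit of the Hodge line meets the image of $N$ only in $0$.

Let $h(w)=\|\omega\|^2$. Up to a constant, this is the density of the push-forward of $|\Omega|^2$ under $S$. Thus $h$ is locally integrable on $\C$, and $|w|^{-\delta}h$ is integrable at infinity for every $\delta>0$. Near a general point of any fibre $S=w_0$ we have $S-w_0=y_1^e$ in suitable coordinates, and this neighbourhood alone gives a positive lower bound for $h$ near $w_0$. With Schmid's estimates we obtain:
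\begin{itemize}
\item[(G2)] Near a finite point $w_0$, the function $h$ is integrable and bounded away from zero, and all periods are $O(|w-w_0|^{\delta-1})$ in sectors, for some $\delta>0$. At infinity all periods are $O(|w|^{-1}\log^k|w|)$ for some $k$.
\end{itemize}

\subsection{Behaviour at infinity}

We use the positive real cycle, familiar from work on the Gamma conjecture \cite{AGIS}. For $w>q$ the set $\{x\in\mathbb R_{>0}^d:S=w\}$ is a sphere. Let $\varpi(w)>0$ be its period. The charts \eqref{chart} divide the positive orthant into unit cubes, so for $\Re s>0$
\[
\int_q^\infty\varpi(w)w^{-s}\,dw=\int_{\mathbb R_{>0}^d}S^{-s}\,\Omega=\sum_{\rm charts}\int_{[0,1]^d}y^{s\nu}f(y)^{-s}\prod_i\frac{dy_i}{y_i}.
\]
By Taylor expansion in each variable, the right side continues meromorphically with poles of order at most $d$. Since $\gcd(\nu_i)=1$, order $d$ can occur only at $s=-j$ with $j=0,1,2,\dots$. The coefficient of $y^{j\nu}$ in $f^j$ is $\av{S^j}$. So the coefficient of $(s+j)^{-d}$ is $\av{S^j}\sum_{\rm charts}(\nu_1\cdots\nu_d)^{-1}$. Comparing with the expansion of $\varpi$ at the regular singular point $\infty$, we find
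\begin{equation}\label{log}
\varpi(w)=c\,G(w)\log^{d-1}w+(\text{lower powers of }\log w),\qquad c>0 .
\end{equation}
Let $\cP$ be the space of primitives of elements of $V$. It is the solution space of $L\circ d/dw$. A primitive of $\varpi$ contains $\log^dw$, so $N^d\ne0$ on $\cP$. Therefore:
\begin{itemize}
\item[(G3)] At infinity $N^{d-1}V=\C G$. In particular $n\ge d$, and $L$ is the minimal operator of $G$. The sequence $0\to\C\to\cP\to V\to0$ does not split on any cover.
\end{itemize}
The image of $N^{d-1}$ in cohomology is a real line. It lies in both $\cV$ and $\overline{\cV}$, so these irreducible systems coincide. Hence:
\begin{itemize}
\item[(G4)] $\cV$ is real and carries a non-degenerate flat bilinear form, symmetric for odd $d$ and alternating for even $d$. Its extreme Hodge numbers are $h^{d-1,0}=h^{0,d-1}=1$.
\end{itemize}

\section{Hypergeometric functions}

A hypergeometric equation is one of the form
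\begin{equation}\label{hyp}
\prod_{i=1}^k(\theta+\beta_i-1)\,F=t\prod_{i=1}^l(\theta+\alpha_i)\,F,\qquad\theta=t\frac{d}{dt},
\end{equation}
with complex parameters. We say that the STGF is \emph{hypergeometric} if, on some open set, $M$ is algebraic over a field
\begin{equation}\label{field}
\C\bigl(w,F_1(t_1),\dots,F_r(t_r)\bigr),
\end{equation}
where each $t_i$ is a non-constant algebraic function of $w$ and each $F_i$ solves an equation \eqref{hyp}. This allows all branches of all functions ${}_pF_q$, as well as Meijer $G$-functions, logarithms and powers. It covers all the formulas for STGFs in \cite{GR}.

The following facts are in Beukers and Heckman \cite{BH} and Katz \cite[Ch.~3]{Ka}.
\begin{itemize}
\item[(H1)] All composition factors of \eqref{hyp} are rank one modules $t^\gamma$, with at most one exception, which is an irreducible hypergeometric module. Duals of irreducible hypergeometric modules, and their twists by $t^\gamma$, are hypergeometric. If $k\ne l$, the only singular points are $0$ and $\infty$.
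\item[(H2)] If $k=l$, the equation is Fuchsian with singular points $0,1,\infty$. It is irreducible exactly when no $\alpha_i-\beta_j$ is an integer. In that case its monodromy $g$ at $1$ is a pseudo-reflection, meaning that $g-1$ has rank one. At $0$ and at $\infty$ there is one Jordan block for each eigenvalue.
\item[(H3)] Call an irreducible system with $k=l\ge2$ \emph{primitive} if the identity component of its Galois group has derived group $SL_k$, $SO_k$ or $Sp_k$. Any irreducible system with $k=l$ either splits into rank one systems on a finite cover, or becomes $\bigoplus_{\zeta^m=1}\cE(\zeta v)$, with $\cE$ primitive, after a substitution $t=v^m$.
\end{itemize}
We also need a theorem of Fedorov \cite{Fe}, conjectured by Corti and Golyshev.
\begin{itemize}
\item[(H4)] An irreducible system with $k=l$ and real parameters carries a polarizable complex variation of Hodge structure. Go once round $\mathbb R/\Z$, taking a step up at each $\alpha_i$ and a step down at each $\beta_i$. The Hodge numbers are the numbers of down steps at the successive levels of this closed zigzag path.
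\end{itemize}

\section{Connections between spanning tree generating functions and hypergeometric equations}

Throughout this section we assume that $n\ge4$. By (G3) this is automatic when $d\ge4$.

\subsection{Uniqueness of the argument}

Suppose that $t\in K$ and that $\cV$ is isomorphic, on some cover, to the pullback $\cE(t)$ of a primitive hypergeometric system. By (G3), every point with $w=\infty$ lies over $t=0$ or $t=\infty$, and $\cE$ has a Jordan block of size $d$ there. The monodromy of $\cE$ preserves the form in (G4) up to scalars, since that form is unique. The pseudo-reflection at $t=1$ fixes a hyperplane, so it preserves the form exactly. It is therefore a reflection of order two if $d$ is odd, and a transvection if $d$ is even.

Let $\Gamma$ be the group of automorphisms $\sigma$ of $K$ over $\C$ such that $\cV(\sigma w)\cong\cV(w)$ on some cover. It contains $\Gal(K/\C(w))$ and $\Gal(K/\C(t))$.

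\begin{lemma}\label{l1}
We have $\Gamma=\Gal(K/K_0)$, where $K_0$ is $\C(t)$ or $\C(t+1/t)$. The function $t$ is determined by $\cV$ up to inversion.
\end{lemma}

\begin{proof}
We first find a non-constant invariant of $\Gamma$. By (G1), an element of $\Gamma$ multiplies the solution space of $L$ by an algebraic function. An operator of order $n$ has classical invariants $\Theta_3,\dots,\Theta_n$ \cite{Wi}. Each $\Theta_j$ is a differential of degree $j$, polynomial in the coefficients of the monic operator and their derivatives. It is unaffected by changes of variable and by multiplying the solutions by a common factor. All the $\Theta_j$ vanish only for a symmetric power of a second order operator. Since $n\ge4$, the groups in (H3) exclude this, so some $\Theta_j$ is non-zero.

Let $\partial$ be the derivation of $K$ dual to the $1$-form $\Theta_j^{1/j}$. After multiplying the solutions by a common factor, $L$ takes the normal form $\partial^n+a_2\partial^{n-2}+\dots+a_n$ with $a_i\in K$. Each element of $\Gamma$ multiplies $\partial$ by a $j$th root of unity, so it fixes every $a_i^j$. The $a_i$ are not all constant, since the Galois group is not solvable. Hence $\Gamma=\Gal(K/K_0)$ for a subfield $K_0$ of finite index in both $\C(w)$ and $\C(t)$.

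By L\"uroth's theorem $K_0=\C(R(t))$, with $R$ rational of some degree $e$. By (G1), the isomorphisms defining $\Gamma$ are unique up to scalars. So the projective local system of $\cE$ descends to a projective local system $\mathcal F$ on the $R$-line. By irreducibility $\mathcal F$ has at least three singular points. Let $l_i\in\{2,3,\dots,\infty\}$ be the orders of its local monodromies.

Above the $i$th singular point, every point other than $0,1,\infty$ has ramification index divisible by $l_i$. For $p=0,1,\infty$, let $e_p$ be the ramification index at $p$ and $l(p)$ the order at $R(p)$. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
e\Bigl(-2+\sum_i\bigl(1-1/l_i\bigr)\Bigr)\le1-\sum_{p=0,1,\infty}\frac{e_p}{l(p)} .
\end{equation}
If $d$ is even, the transvection and the Jordan block of size $d$ lie over distinct points of infinite order. The bracket is then at least $1/2$, so $e\le2$.

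If $d$ is odd, then $l(1)$ is even and divides $2e_1$, so the right side is at most $1/2$. One $l_i$ is infinite. Hence the bracket is at least $1/4$ unless the orders are $(\infty,2,l)$, with $l(1)=2$ and $l\le3$. In that case the monodromy is generated by a reflection and an element with an eigenspace of dimension at least two. This eigenspace meets the mirror of the reflection, contradicting irreducibility. So again $e\le2$.

If $e=2$, the covering involution permutes $0,1,\infty$ and fixes $1$ by (H2), so it is $t\mapsto1/t$. The singular points of $\mathcal F$ are then $R(0)$ and the two branch points $R(\pm1)$. At each branch point the square of the monodromy is scalar on a subspace of dimension at least $n-1\ge3$, so the monodromy has an eigenspace of dimension at least two. At $R(0)$ it has none. If instead $e=1$, exactly one singular point has such an eigenspace. Thus $\mathcal F$ determines the field $\C(t)$, the point $t=1$ and the pair $\{0,\infty\}$.
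\end{proof}

This lemma is what fails for the lattices of \cite{GR} in two and three dimensions. There $n\le3$, and modular equations supply infinitely many different arguments.

\subsection{Reduction to one equation}

Put $\eta=\omega\,dw$. Its class in $H^1(C,\cV)$ is the class of the extension $\cP$.

\begin{lemma}\label{l2}
Suppose the STGF is hypergeometric. Then there are $v\in K$, a power $t=v^m$, a primitive hypergeometric system $\cE$, and an isomorphism $\cV\cong\cE(t)$ on a cover, under which $\eta$ is the pullback of an $\cE$-valued form on the $v$-line.
\end{lemma}

\begin{proof}
Let $\cM_i$ be the solution space of the $i$th equation in \eqref{field}, pulled back by $t_i$. Let $\mathcal G$ be the joint differential Galois group of $\cP$ and the $\cM_i$, over a cover $C$ on which it is connected. Let $\mathfrak u$ be the Lie algebra of its unipotent radical, and $\mathfrak u_i$ the image of $\mathfrak u$ in $\operatorname{End}\cM_i$.

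Consider the kernel of the action on $\bigoplus\cM_i$. Its identity component fixes $M$. Being normal, it fixes all conjugates of $M$, and these span $\cP$ together with the constants. So it is trivial, and $\mathfrak u$ embeds in $\bigoplus\mathfrak u_i$. Next, $\mathfrak u$ acts trivially on $V$, so its action on $\cP$ is an equivariant map $\mathfrak u\to V^*$. This map is non-zero, since otherwise $\cP$ would split.

Call $i$ \emph{relevant} if $V^*$ is a composition factor of $\mathfrak u_i$. We have shown that relevant indices exist. The algebra $\mathfrak u_i$ is strictly triangular for a composition series of $\cM_i$ over $\C(t_i)$. So by (H1), for relevant $i$, the system $\cV$ is a constituent on $C$ of an irreducible hypergeometric module in $t_i$. This module has $k=l$. Otherwise its constituents would be defined over some $\C(t_i^{1/m})$ and be singular only at $0$ and $\infty$, and a Fuchsian constituent would have cyclic monodromy. By (H3), $\cV$ is therefore a primitive system in a root of $t_i$. By Lemma \ref{l1} this root is the same function $t$ for all relevant $i$, up to inversion. Thus the sum $\cM$ of the relevant $\cM_i$ comes from a local system on the $t$-line.

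The kernel of the action of $\mathcal G$ on $\cM$ is trivial on $V$, because $V^*$ is a subquotient of $\operatorname{End}\cM$. It is trivial on $\cP$ as well. For otherwise $V^*$ would be a quotient of the part of $\mathfrak u$ that kills $\cM$, and that part embeds in the sum of the irrelevant $\mathfrak u_i$. So $\cP$ is a representation of the identity component $H^0$ of the algebraic monodromy group $H$ of $\cM$ on the $t$-line.

Let $\mathfrak a$ be the abelianized Lie algebra of the unipotent radical of $H$. It is a semisimple $H$-module. For $H'$ of finite index in $H$ and any semisimple $H'$-module $W$, we have
\begin{equation}\label{ext}
H^1(H',W)=\operatorname{Hom}_{H'}(\mathfrak a,W).
\end{equation}
By the triangularity just used and Lemma \ref{l1}, the simple summands of $\mathfrak a$ that contain $V^*$ on $C$ are primitive hypergeometric systems in $t$. Any two of them differ by a character of finite order. This character is unramified at $t=1$, since both have a pseudo-reflection there. So they all become isomorphic to one of them, $\cE$, after a substitution $t=v^m$. By \eqref{ext}, the class of $\eta$ is then the pullback of a class on the $v$-line with coefficients in $\cE$.

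It remains to pass from classes to forms. This is a case of Hodge degeneration \cite{Zu}, and we give a direct argument. Take $C$ Galois over the $v$-line, with unipotent local monodromy, and let $\sigma$ be a covering transformation. Then $\sigma^*\eta-\eta=\nabla\xi$ for a single-valued section $\xi$. By (G1) and (G2), $\nabla\xi$ takes values in the Hodge line and has at most logarithmic poles in the canonical extension, and $\xi$ is holomorphic in that extension. Each residue of $\nabla\xi$ lies both in the limit Hodge line and in the image of $N$, so it vanishes. The flat coordinates of $\xi$ are therefore bounded in sectors.

Let $Q$ be the flat Hermitian form, with its sign chosen positive on the Hodge line. Then $Q(\xi,\xi)$ is bounded on $C$, and its Laplacian is a positive multiple of $\|\nabla\xi\|^2$. A bounded subharmonic function on a punctured compact curve is constant. Hence $\sigma^*\eta=\eta$.
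\end{proof}

For the rest of this section we assume that the STGF is hypergeometric, and fix $v,t,\cE$ as in Lemma \ref{l2}. The parameters of $\cE$ are rational, because the monodromy of $\cV$ is quasi-unipotent.

\subsection{Symmetries of the generating function}

Let $\Gamma_1\subset\Gamma$ consist of those $\sigma$ for which the substitution $w\mapsto\sigma w$ preserves the space $\cP$. The positivity of $\mu$ determines this group.

\begin{lemma}\label{l3}
$\Gamma_1=\Gal(K/\C(u))$.
\end{lemma}

\begin{proof}
The group $\Gamma_1$ lies between $\Gal(K/\C(w))$ and $\Gamma$. So it is $\Gal(K/\C(\phi))$ for a rational function $\phi(w)$, of some degree $e$. By (G2), $w=\infty$ is the only point at which $\cP$ has unbounded elements. It is therefore alone in its fibre, and we may take $\phi$ to be a monic polynomial.

Near infinity let $w'$ run over the $e$ solutions of $\phi(w')=\phi(w)$. By (G3), $G(w')\,dw'$ is a constant multiple of $G(w)\,dw$, and the residues show that the constant is $1$. Summing over $w'$ and integrating, we get
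\begin{equation}\label{bal}
eM(w)=\int\log\bigl(\phi(w)-\phi(\lambda)\bigr)\,d\mu(\lambda).
\end{equation}
So up to an additive constant, $\phi$ is the polynomial part of $\exp(eM)$, and we may take it real.

Call a measure \emph{balanced} if it is an average of the uniform measures on fibres of $\phi$, counted with multiplicity. By \eqref{bal}, $G$ agrees near infinity with the Cauchy transform of a balanced measure whose support is $\phi^{-1}(\phi(I))$. This set contains $I$, has zero area and has connected complement. The two Cauchy transforms thus agree almost everywhere. So $\mu$ is balanced and $\phi^{-1}(\phi(I))=I$. Pulling back the equilibrium measure of $\phi(I)$, we see that the arcsine measure on $I$ is balanced too.

For $j<e$, the $j$th power sum of the roots of $\phi-c$ does not depend on $c$. So these two measures have the same moments of order less than $e$. If $e\ge3$, this gives $I=[-q,q]$ and $\sum p_s^2=q^2/2$, which is impossible since every $p_s<q/2$. If $e=2$, then $\av S=0$ makes $\phi$ even, so $\mu$ is symmetric. Conversely, if $\mu$ is symmetric then $G$ is odd, and $w\mapsto-w$ preserves $\cP$.
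\end{proof}

\subsection{Determination of the argument}

The three lemmas give
\[
\C(t+1/t)\subset\C(u)\subset\C(v),
\]
and the outer extension is dihedral. We show that $t$ is the variable that appears in \eqref{series}.

\medskip
\emph{Suppose first that $t\notin\C(u)$.} Then an element of $\Gamma$ inverts $t$, so $\cE$ has Jordan blocks of size $d$ at both $0$ and $\infty$. Since $u=\infty$ lies over these points, we have
\[
u=u_0+c(\tau+1/\tau),\qquad t=\pm\tau^k\quad(k\ge1),
\]
where $\tau$ is a constant multiple of a power of $v$.

The zigzag in (H4) has $d$ levels. It contains a run of $d$ up steps and a run of $d$ down steps. Any other steps would produce a second down step at the top or bottom level, contrary to (G4). So $n=d\ge4$, all the $\alpha_i$ are congruent, and so are all the $\beta_i$. Since $\cE$ is self-dual up to a twist $t^\gamma$, we have $\alpha_i-\beta_i\equiv1/2\pmod 1$. Thus $\cE$ is a twist of the system of
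\[
F_0(t)=\sum_{j\ge0}c_j^d\,t^j,\qquad c_j=4^{-j}\binom{2j}{j}.
\]
By \eqref{bcc} this is the system of the hyper-bcc lattice. So by (G1), $V$ is an algebraic function $\kappa$ times the solution space of $(\theta-\frac14)^d-t(\theta+\frac14)^d$. That space is invariant under $t\mapsto1/t$, hence is defined over $\C(w)$. Comparing Wronskians gives $\kappa'/\kappa\in\C(w)$. By (G3) we can normalize $\kappa$ so that
\begin{equation}\label{dih}
G=\kappa\,t^{1/4}F_0(t),\qquad|\tau|<1 .
\end{equation}
This continues to all $u$ outside the segments $[a,q^\varepsilon]$ and $J=u_0+c[-2,2]$.

By \eqref{top} the monodromy at $w=q$ is not scalar, so $q^\varepsilon\in J$. Hence some endpoint $w_1^\varepsilon$ of $J$ either lies outside $[a,q^\varepsilon]$, or equals $q^\varepsilon$ with $J\subset[a,q^\varepsilon]$. As $d\ge4$, in both cases
\begin{equation}\label{smooth}
G(w)=G(w_1)+o(|w-w_1|^{1/2}),\qquad G(w_1)\ne0 .
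\end{equation}
Approach this endpoint along the prolongation of $J$. Then $t$ is real, and $1-|t|$ is of exact order $|w-w_1|^{1/2}$. The function $|t|^{1/4}F_0(t)$ has a positive limit. Its derivative with respect to $|t|$ tends to
\[
\sum_{j\ge0}(\pm1)^j(j+\tfrac14)c_j^d\in(0,\infty],
\]
since $(j+\frac14)c_j^d$ decreases strictly to zero. By \eqref{dih}, $\kappa$ has a finite non-zero limit at $w_1$, so it is holomorphic there. But then \eqref{dih} contradicts \eqref{smooth}.

\medskip
\emph{Therefore $t\in\C(u)$.} After inverting $t$ and $v$ if necessary, $u=u_0+cv^{-k}$ with $k\ge1$. By (G1) the Hodge line is defined over $\C(t)$. So $\eta=g(v)\,\omega_0\,dt/t$, where $g$ is rational and $\omega_0$ is a rational section of $\cE$ on the $t$-line.

For $\zeta^m=1$, the rotation $v\mapsto\zeta v$ multiplies $\eta$ by $g(\zeta v)/g(v)$. Both $\eta$ and its transform are locally square integrable for $v\in\C^*$. Since $h$ is locally bounded away from zero, this ratio has no pole in $\C^*$. It has none at $0$ or $\infty$ either, so it is constant. Consequently $\Gal(K/\C(t))\subset\Gamma_1$, and Lemma \ref{l3} gives $u=u_0+c/t$. Also $g$ is a power of $v$ times a function of $t$. After twisting $\cE$ by a power of $t$, the form $\eta$ is therefore defined on the $t$-line.

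It follows that
\[
F(t)=-\varepsilon\,t\frac{dM}{dt}=\int\frac{u-u_0}{u-\lambda^\varepsilon}\,d\mu(\lambda)
\]
satisfies a Fuchsian equation of order $n$ over $\C(t)$, whose monodromy is that of an irreducible hypergeometric equation. The function $F$ is not meromorphic at $u=a$ or at $u=q^\varepsilon$, so these are the points $t=1,\infty$ in some order. If $q^\varepsilon$ were $t=\infty$, then $F$ would be of exact order $1/t$ there, by \eqref{top}. There would then be integer exponents at both $0$ and $\infty$, contrary to (H2). Hence
\[
t=\frac{q^\varepsilon-a}{u-a},\qquad F(t)=\sum_{j\ge0}\av{X^j}\,t^j .
\]

\subsection{Determination of the parameters}

The monodromy of this equation preserves the bilinear form exactly at $t=1$. It does so at $t=0$ as well, because it fixes $F$, which spans the image of $N^{d-1}$. So the eigenvalues at $0$, and those at $\infty$, are closed under inversion. We now bound the sums of local exponents from below, using (G2).

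At $t=0$ the exponents are non-negative and exactly $d$ of them are integers. Their sum is at least $(n-d)/2$. At $t=\infty$ they are positive and none is an integer. Their sum is at least $n/2$. At any point other than $0,1,\infty$ they are distinct non-negative integers.

At $t=1$ there are $n-1$ holomorphic solutions, with distinct orders of vanishing. Subtract a combination of them from $F$, so as to raise its order as far as possible. By \eqref{top}, the remaining exponent is either $d/2-1$, or a smaller non-negative integer different from those $n-1$ orders. In the first case the sum of the exponents is at least $\binom{n-1}{2}+d/2-1$. In the second it is at least $\binom n2$, which is larger.

Fuchs' relation says that the exponents at $0,1,\infty$ sum to at most $\binom n2$, with equality only if there are no apparent singularities. But
\[
\frac{n-d}2+\frac n2+\binom{n-1}2+\frac d2-1=\binom n2 .
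\]
So all our bounds are attained. The only singular points are $0,1,\infty$, the exponents at $0$ and $\infty$ lie in $[0,1)$, and at $t=1$ there are holomorphic solutions of orders $0,\dots,n-2$. Substituting these solutions in turn shows that the coefficients of the monic equation have at most simple poles at $t=1$. The equation is therefore of the form \eqref{hyp}, and
\begin{equation}\label{mom}
\av{X^j}=\prod_{i=1}^n\frac{(\alpha_i)_j}{(\beta_i)_j},\qquad0<\alpha_i<1,\quad0<\beta_i\le1 .
\end{equation}
Exactly $d$ of the $\beta_i$ equal $1$. The remaining $\beta_i$, and the $\alpha_i$, are symmetric about $1/2$. For $0<x<1$ let
\[
D(x)=\#\{i:\alpha_i\le x\}-\#\{i:\beta_i\le x\}
\]
be the height of the zigzag. The $d$ down steps at $x=1$ run from height $d$ to height $0$, and so they occupy all the levels allowed by (G4). Thus, away from the jumps,
\begin{equation}\label{D}
D(x)\ge0,\qquad D(x)+D(1-x)=d .
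\end{equation}
Conversely, \eqref{mom} makes the sum in \eqref{series} a hypergeometric series. We have proved the following.

\begin{theorem}\label{t1}
Consider a short-range lattice with arbitrary positive weights. Suppose that $d\ge4$, or that $d=3$ and $n\ge4$. Then its STGF is hypergeometric if and only if the moments of $X$ have the form \eqref{mom}. In that case the parameters can be chosen to satisfy \eqref{D}, and the STGF is given by the single series \eqref{series}.
\end{theorem}

\section{Mahler measures and the list of lattices}

Write $\m(P)=\av{\log|P|}$ for the logarithmic Mahler measure of a Laurent polynomial $P$. By Jensen's formula, $\m(P)\ge\log|c|$ whenever $c$ is the coefficient at a vertex of the Newton polytope. If $P$ has integer coefficients and $\m(P)=0$, then $P$ is, up to sign, a monomial times a product of cyclotomic polynomials in monomials \cite{Bo,Sm}.

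\subsection{Four or more dimensions}

Suppose that \eqref{mom} and \eqref{D} hold. By Carlson's theorem \eqref{mom} holds for all real $j\ge0$, and we may differentiate it at $j=0$. With $\psi$ the digamma function, we obtain
\[
\av{\log X}=-\int_0^1D(x)\psi'(x)\,dx,\quad
\log\av X=-\int_0^1\frac{D(x)}{x}\,dx,\quad
\log\frac{\av{X^2}}{\av X^2}=\int_0^1\frac{D(x)}{x(x+1)}\,dx .
\]
For any strictly decreasing function $g$, \eqref{D} gives
\[
\int_0^1D(x)g(x)\,dx-d\int_{1/2}^1g(x)\,dx=\int_0^{1/2}D(x)\bigl(g(x)-g(1-x)\bigr)\,dx\ge0 .
\]
Equality holds only if $n=d$ and every $\alpha_i=1/2$. We apply this to $\psi'(x)-2/x$, which decreases on $(0,1)$ because $\psi''(x)<-2/x^3$, and to $1/(x(x+1))$. Their integrals over $[1/2,1]$ are $0$ and $\log(3/2)$. Hence
\begin{equation}\label{ineq}
\exp\av{\log X}\le\av X^2,\qquad\av{X^2}\ge(3/2)^d\av X^2 .
\end{equation}

Now assume that the largest weight $p$ is carried by a vertex of $\Delta$. Then $\m(S-c)\ge\log p$ for every constant $c$, while $\av{S^2}\le pq$.

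If the lattice is not bipartite, then $X=(S-b)/(q-b)$ with $b<0$. The first inequality in \eqref{ineq} gives
\[
\av{X^2}-\av X^2\le\frac{pq}{(q-b)^2}<\frac p{q-b}\le\exp\av{\log X}\le\av X^2 ,
\]
which contradicts the second. So the lattice is bipartite, $X=S^2/q^2$, and
\[
\av X^2\le\frac{p^2}{q^2}\le\exp\av{\log X}\le\av X^2 .
\]
Equality holds throughout. Thus all weights are equal, say to $1$, and $\m(S)=0$. Moreover $n=d$ and all $\alpha_i=1/2$, so $q=1/\av X=2^d$.

Since $\m(S)=0$, we can write $S$ as a monomial times $\prod f_i(x^{e_i})$. Here the $e_i$ are pairwise non-parallel primitive vectors, and each $f_i$ is, up to sign, a non-constant product of cyclotomic polynomials. There are at least $d$ factors. Up to sign and a monomial, $f_i(x^{e_i})$ is the part of $S$ supported on an edge of $\Delta$. So $|f_i(1)|$ is the number of terms of $f_i$, which is at least $2$. As $S(1)=2^d$, there are exactly $d$ factors and each is a binomial. This is \eqref{bcc}.

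\begin{theorem}\label{t2}
Let $d\ge4$. An unweighted short-range lattice has a hypergeometric STGF if and only if it is the hyper-bcc lattice. More generally, if a bond of largest weight in a short-range lattice is a vertex of $\Delta$, then the STGF is hypergeometric if and only if the lattice is hyper-bcc with equal weights.
\end{theorem}

This excludes the hypercubic and fcc lattices for all $d\ge4$, the root lattices $A_d$ for $d\ge4$, the lattices $E_6,E_7,E_8$ and the Leech lattice, with any positive weights on the nearest-neighbour bonds. Some condition on the weights is needed, since $S=\prod(2+x_i+1/x_i)-2^d$ is short-range and satisfies \eqref{mom}.

\subsection{Diamond lattices}

The $d$-dimensional diamond lattice has two sites per cell and co-ordination number $d+1$. Its STGF is
\[
\frac12\Bigl\langle\log\Bigl(\frac{(d+1)^2}{z^2}-|1+x_1+\dots+x_d|^2\Bigr)\Bigr\rangle
=\frac12M_{A_d}\Bigl(\frac{(d+1)^2}{z^2}-d-1\Bigr).
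\]
By Theorem \ref{t2} and \cite{GR}, it is hypergeometric if and only if $d\le3$.

\subsection{Three-dimensional lattices}

Let $d=3$, with every bond a vertex of $\Delta$. If $n\ge4$ and the STGF were hypergeometric, the argument of Section 6.1 would give $n=d=3$. So to exclude a lattice it is enough to show that $n\ne3$.

After a change of metric, the shortest vectors of any Bravais lattice are among those of a perfect lattice, and the only perfect lattice in three dimensions is $A_3$ \cite{Ma}. Nearest-neighbour bonds therefore correspond to the edges of a connected graph on four vertices. Trees give the simple cubic lattice, the $4$-cycle gives bcc, and the complete graph gives fcc. Two cases remain. A triangle with a pendant edge gives the simple hexagonal lattice, and the graph with five edges gives the body-centred tetragonal lattice with ten neighbours.

Consider first the simple hexagonal lattice and the simple cubic lattice with weights $p_1,p_2,p_3$. In both cases the facets of $\Delta$ are unimodular triangles. The general fibre therefore meets the toric boundary transversally in smooth rational curves. As in \cite{Pr}, we can obtain $Y$ by repeatedly blowing up these curves, so $H^3(Y)=0$. By the decomposition theorem $H^1(\mathbb P^1,j_*\cV)=0$, where $j$ is the inclusion of the non-singular points. The Euler characteristic formula then gives
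\[
\sum\operatorname{rank}(g-1)=2n ,
\]
the sum being over the local monodromies $g$. If $n=3$, the point at infinity contributes $2$, which leaves at most four finite singular points.

Each non-degenerate critical point of $S$ with value $\lambda$ has a vanishing period of exact order $(w-\lambda)^{1/2}$, so $\lambda$ is a singular point. For the hexagonal lattice there are six such values, namely $8,4,0,-1,-4,-5$. For the simple cubic lattice they are $2(\pm p_1\pm p_2\pm p_3)$, and there are at least five unless $p_1=p_2=p_3$. So $n\ne3$ for the hexagonal lattice, and for the simple cubic lattice with unequal weights.

For the tetragonal lattice, suitable angles give $S=2\cos2k_3+4\cos k_3(\cos k_1+\cos k_2)$, that is,
\[
S+6=4(1-\cos k_3)^2+4\cos k_3\,(2+\cos k_1+\cos k_2).
\]
The minimum $-6$ is quadratic in two directions and quartic in the third. So the density of $\mu$ is of exact order $(\lambda+6)^{1/4}$, and $G(-6)$ is finite and non-zero. The density is a constant multiple of the period of a real cycle. By (G4) it therefore has non-zero components $y_+$ and $y_-$ for both of the monodromy eigenvalues $i$ and $-i$ at $-6$, and both components tend to zero. If $n=3$, a basis of $V$ is completed by an invariant solution $y_0$. The isotropy of the Hodge line then reads $y_0^2=c\,y_+y_-$. So all periods tend to zero, contradicting $G(-6)\ne0$.

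Finally, in dimensions one and two the only nearest-neighbour graphs are the chain and the square and triangular lattices. For $d\ge4$ the hyper-bcc lattice is not a nearest-neighbour graph. Indeed, if its bonds all have the same length, then the $v_i$ are orthogonal, and the shortest of the lattice vectors $2v_i$ is no longer than a bond. Together with Theorem \ref{t2} and the formulas of \cite{GR}, this proves our last result.

\begin{theorem}\label{t3}
Consider a Bravais lattice of any dimension, connected by its nearest-neighbour bonds, each of weight one. Its STGF is hypergeometric if and only if its graph is the chain or the square, triangular, simple cubic, body-centred cubic or face-centred cubic lattice.

The hypercubic lattice of dimension $d\ge3$ with positive weights $p_1,\dots,p_d$ has a hypergeometric STGF if and only if $d=3$ and $p_1=p_2=p_3$.
\end{theorem}

When $d=3$ and just two of the weights are equal, the Green function is still an algebraic multiple of a product of two complete elliptic integrals \cite{DJ}. Theorem \ref{t3} shows that even then the STGF has no hypergeometric formula.

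\section{Conclusion}

The formulas of Guttmann and Rogers account for every nearest-neighbour Bravais lattice with a hypergeometric STGF, and for every such unweighted short-range lattice in dimension at least four. Their five-term formula depends on modular equations, which have no counterpart once the Green function has differential order four or more.

We have not classified lattices of longer range, or weighted lattices whose Green function has order at most three. Our results concern functions of $z$, and they do not rule out closed forms at particular points. For example, the return probability of the four-dimensional random walk does have a hypergeometric evaluation \cite{Ga}.

\end{document}
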